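# ONE RELATION IN A FREE PRODUCT OF RELATIVELY 2-FREE GROUPS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Can a free product of two nontrivial torsion-free groups be the normal closure of one element? We show that it cannot if all two-generator subgroups of the factors are free. The same holds for a class of groups which contains both these groups and all left-orderable groups. For this class we prove the Freiheitssatz. When the relator is not a proper power, we also show that the one-relator product is aspherical and torsion-free. The case of arbitrary torsion-free factors is not settled here.

*Key words*: normal rank, one-relator products, Freiheitssatz, asphericity, 2-free groups.

## 1. Introduction

A *one-relator product* of groups $A$ and $B$ is a group
$$\Gamma=(A*B)/\langle\!\langle w\rangle\!\rangle,$$
where $w$ is not conjugate to an element of a factor. We say that the *Freiheitssatz* holds if the natural maps $A\to\Gamma\leftarrow B$ are injective. Join a $K(A,1)$ and a $K(B,1)$ by an edge and attach a 2-cell along $w$. We call the one-relator product *aspherical* if the resulting complex is aspherical.

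When the factors have torsion, one relation may kill everything, as in $\langle a,b\mid a^2,b^3,ab\rangle$. The following question goes back to a problem of Freedman in Kirby's list of the 1970s (see [3] for the history).

**Problem.** *Does the Freiheitssatz hold for torsion-free factors? In particular, is the normal rank of a free product of two nontrivial torsion-free groups greater than one?*

For locally indicable factors, the answer is positive by work of Brodskii [2], Howie [7] and Short [17]. For $B=\mathbb Z$, the factor $A$ embeds if the exponent sum of $w$ is $\pm1$ [9]; the preprint [14] extends this to any nonzero exponent sum and any $A$. The strongest published result for general relators that we know is the following.

**Theorem** (Chen and Lodha [3]; González, Mittal and Wood [6]). *The Freiheitssatz holds for left-orderable factors. If, in addition, $w$ is not a proper power, then $\Gamma$ is aspherical and torsion-free.*

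We show that orders are needed only on certain subgroups of the factors. These may be as small as the cyclic subgroups.

**Definition 1.** A group $G$ is *relatively 2-free* if it has a conjugation-invariant family $\mathcal H$ of subgroups such that

1. $\mathcal H$ contains all cyclic subgroups, including the trivial one;
2. all members of $\mathcal H$ are left-orderable;
3. for any $H_1,H_2\in\mathcal H$, either $\langle H_1,H_2\rangle\in\mathcal H$ or the natural map $H_1*H_2\to\langle H_1,H_2\rangle$ is an isomorphism.

Such a group is torsion-free. A left-orderable group satisfies the definition with the family of all its subgroups. A *2-free* group, that is, a group in which any two elements generate a free subgroup, satisfies it with the family of cyclic subgroups.

**Theorem 1.** *The Freiheitssatz holds for one-relator products of relatively 2-free groups. If the relator is not a proper power, then the one-relator product is aspherical and torsion-free.*

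**Corollary.** *A free product of two nontrivial relatively 2-free groups is not the normal closure of one element. If $G$ is relatively 2-free and $w\in G*\langle t\rangle_\infty$ is not conjugate into $G$, then the equation $w=1$ has a solution in a group containing $G$.*

**Proof.** If $w$ is conjugate into one factor, then the other factor survives in the quotient. Otherwise Theorem 1 applies. ∎

Let us give examples which are not left-orderable. Let $M$ be a closed orientable hyperbolic 3-manifold. A two-generator subgroup of $\pi_1M$ is free or has finite index [8, Theorem VI.4.1]. Finite index is impossible if $\dim H_1(M;\mathbb F_p)\ge4$ for some prime $p$ [15, Proposition 1.1]. So Theorem 1 applies to all these groups. In particular, it applies whenever $M$ is hyperbolic and is the double branched cover of a nonsplit alternating link with at least five components. The group of such a cover is not left-orderable [1].

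Theorem 1 follows from an inequality for pictures. Write
$$w=g_1g_2\dots g_n,\qquad n\ge 2\ \text{even},$$
where $g_j\in A\setminus\{1\}$ for odd $j$ and $g_j\in B\setminus\{1\}$ for even $j$. We call the elements of $\mathbb Z/n$ *positions*.

**Definition 2.** A *picture of degree $d$* consists of the following data.

- A set of *slots*, $d$ of each position.
- A permutation of the slots which increases positions by one. We join each slot of position $j$ to its image by an oriented edge labelled $g_j$. This edge is an *$A$-corner* or a *$B$-corner*, according to the factor containing $g_j$.
- A partition of the slots into pairs, called *arcs*.

Every slot belongs to one arc, one $A$-corner and one $B$-corner. Thus the arcs and $A$-corners form disjoint cycles, called *$A$-faces*. The *$B$-faces* are defined in the same way. The label of a path is the product of the labels of its corners, inverted when a corner is passed backwards. A face is *trivial* if its label is $1$.

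Suppose that a trivial face passes an arc from $p$ to $q$, then a path from $q$ to $r$ with label $1$, and then a different arc from $r$ to $s$. A *bridge move* replaces these two arcs by $\{q,r\}$ and $\{s,p\}$. A *dipole* is an arc joining two slots of the same position. A picture is *irreducible* if no sequence of bridge moves, including the empty one, turns it into a picture with a dipole. These are combinatorial forms of standard notions (see [5]).

**Main theorem.** *Let $A$ and $B$ be relatively 2-free, and suppose that $w$ is not a proper power. If an irreducible picture of degree $d$ has $E$ arcs and $F$ trivial faces, then*
$$E-F\ge d.$$

This is a combinatorial form of the inequality $-\chi\ge\deg$, proved in [3] for left-orderable factors. No assumption on the genus of the picture is made.

In the proof we identify positions step by step, always choosing the set most densely joined by arcs. This is a variant of the principal sequence of partitions of a graph [13]. Quotients of the relator cycle were used to bound Euler characteristics by Louder and Wilton [12], and polymatroids on graphs were applied to Hanna Neumann inequalities in [16]. The new ingredient is Lemma 1 below, which bounds the number of faces closed at one step.

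Let $G$ be relatively 2-free, with a fixed family $\mathcal H$. For $H\le G$, put
$$\nu(H)=\begin{cases}0&\text{if } H=\{1\},\\ 1&\text{if } \{1\}\ne H\in\mathcal H,\\ 2&\text{if } H\notin\mathcal H.\end{cases}$$
Let $S$ be a finite graph whose oriented edges are labelled by elements of $G$. The labels of closed paths at a vertex of a component $c$ form a subgroup $H_c$, defined up to conjugacy. Put
$$\mu(S)=\sum_c\bigl(\nu(H_c)-1\bigr).$$
For a nonempty set $T$ of vertices, let $S/T$ be the graph obtained by identifying all vertices of $T$. No edges are removed.

A *$T$-circuit* is a cyclic sequence $\pi_1,\dots,\pi_l$, where $l\ge1$, of paths in $S$ with endpoints in $T$ such that

- for each $s$, the end of $\pi_s$ differs from the beginning of $\pi_{s+1}$ (this pair of vertices is called a *jump*);
- the product of the labels of $\pi_1,\dots,\pi_l$ is $1$;
- for $0<m<l$, no product of the labels of $m$ cyclically consecutive paths is $1$.

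**Lemma 1.** *Suppose that finitely many $T$-circuits have nonnegative weights, and give each jump the weight of its circuit. Suppose that, for every nonempty $U\subseteq T$, the jumps with both vertices in $U$ have total weight at most $|U|-1$. Then the total weight of the circuits is at most*
$$\delta(S,T)=|T|-1+\mu(S)-\mu(S/T).$$

**Notation.** We write $\langle X\rangle$ for the subgroup generated by $X$ and $\langle\!\langle X\rangle\!\rangle$ for its normal closure. Graphs may have loops and multiple edges. Jumps are counted with multiplicities.

## 2. Proof of the main theorem

First note that a bridge move does not decrease the number of trivial faces. Indeed, suppose that it is made in an $A$-face. This face splits into two trivial faces, and the other $A$-faces do not change. At most two $B$-faces change. If there are two and both are trivial, they merge into a trivial face. So at most one trivial $B$-face is lost.

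Let $\mathcal D$ be the finite set of pictures obtainable from the given one by bridge moves. None of them has a dipole, and it suffices to prove the inequality for any one of them.

### The sequence of partitions

Given a partition of the positions into *blocks*, call an arc *internal* if the positions of its slots lie in one block. We construct partitions $\mathcal P_i$ and sets of arcs $I_i$. Denoting by $\mathcal D_i$ the set of pictures in $\mathcal D$ which contain $I_i$, we shall have:

$(*)$ *$\mathcal D_i$ is nonempty, and in each picture of $\mathcal D_i$ the set of $\mathcal P_i$-internal arcs is exactly $I_i$.*

Let $\mathcal P_0$ be the partition into singletons and let $I_0=\varnothing$. Then $(*)$ holds because there are no dipoles.

Suppose that $I_{i-1}$ does not cover all slots. Choose a picture in $\mathcal D_{i-1}$ and a set $T_i$ of at least two blocks of $\mathcal P_{i-1}$ so as to maximize
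$$\lambda_i=\frac{\text{number of arcs joining different blocks of }T_i}{|T_i|-1}.$$
The maximum is taken over both the picture and the set of blocks. Merge the blocks of $T_i$ to obtain $\mathcal P_i$. Add the arcs counted in the numerator to $I_{i-1}$ to obtain $I_i$.

Property $(*)$ is preserved. Indeed, $\mathcal D_i\subseteq\mathcal D_{i-1}$, so an additional internal arc would have to join different blocks of $T_i$. This would contradict the maximality of $\lambda_i$.

The process stops at some step $N$, when $I_N$ is the set of all arcs of a picture $\Pi\in\mathcal D$. This picture belongs to every $\mathcal D_i$. Put $\lambda_{N+1}=0$. Then
$$\lambda_1\ge\lambda_2\ge\dots\ge\lambda_{N+1}=0.\tag{1}$$
To see this, let $i<N$. If $T_{i+1}$ does not contain the block created at step $i$, then it was a candidate at step $i$. Otherwise, split this block again. We obtain $|T_i|+|T_{i+1}|-1$ blocks of $\mathcal P_{i-1}$, joined in $\Pi$ by
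$$\lambda_i(|T_i|-1)+\lambda_{i+1}(|T_{i+1}|-1)$$
arcs. In both cases the maximality of $\lambda_i$ gives $\lambda_{i+1}\le\lambda_i$.

Let $F_i^A$ and $F_i^B$ be the numbers of trivial $A$-faces and $B$-faces of $\Pi$ all of whose arcs belong to $I_i$. Put
$$R_i=|I_i|-F_i^A-F_i^B.$$
We have $R_0=0$, and we must prove that $R_N\ge d$.

Let $S_i^A$ be the graph whose vertices are the blocks of $\mathcal P_i$. For each odd $j$, it has an edge labelled $g_j$ from the block of $j$ to the block of $j+1$. Define $S_i^B$ in the same way using even $j$. Thus $S_i^A=S_{i-1}^A/T_i$ and $S_i^B=S_{i-1}^B/T_i$. Consider the integers
$$\rho_i=|\mathcal P_i|+\mu(S_i^A)+\mu(S_i^B).$$
The graphs $S_0^A$ and $S_0^B$ together consist of $n$ disjoint segments, so $\rho_0=0$.

### Three estimates

**Lemma 2.** *We have $\rho_i\ge0$. If $\rho_i\le1$, then the groups $H_c$ of all components of $S_i^A$ and $S_i^B$ are left-orderable.*

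**Proof.** Form a graph $K$ whose vertices are the components of $S_i^A$ and $S_i^B$. Its edges are the blocks, each joining the two components which contain it. The blocks of consecutive positions share a component, so $K$ is connected. Hence
$$\rho_i=b_1(K)-1+\sum_c\nu(H_c).$$

A vertex of degree one in $K$ is a component with only one block. Such a component contains a loop labelled by some $g_j\ne1$, so its group is nontrivial. Therefore, if $K$ is a tree, at least two of the numbers $\nu(H_c)$ are positive. This gives $\rho_i\ge0$ in all cases.

If $\rho_i\le1$ and some $\nu(H_c)$ equals $2$, then $K$ is a tree and all the other numbers $\nu(H_c)$ vanish. We have just seen that this is impossible. ∎

**Lemma 3.** *For $1\le i\le N$, we have $R_i-R_{i-1}\ge\lambda_i(\rho_i-\rho_{i-1})$.*

**Proof.** Write $T=T_i$ and $\lambda=\lambda_i>0$. Call an arc *new* if it joins different blocks of $T$. Mark the trivial $A$-faces of $\Pi$ which contain a new arc and in which every arc is new or belongs to $I_{i-1}$. There are $F_i^A-F_{i-1}^A$ marked faces.

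Suppose that a marked face has a subpath with label $1$ between two different new arcs. Make the corresponding bridge move. The resulting picture contains $I_{i-1}$, so it lies in $\mathcal D_{i-1}$. The two arcs created have their slots in blocks of $T$, and by $(*)$ they are not $\mathcal P_{i-1}$-internal. Thus they are new. The face has split into two trivial faces, each containing a new arc, and we mark both.

The number of marked faces increases and the number of new arcs stays the same. So after finitely many moves no such subpath remains.

Now cut each marked face at its new arcs. The pieces project to paths in $S_{i-1}^A$ and form a $T$-circuit, whose jumps are the new arcs of the face. Give each circuit the weight $1/\lambda$. Every arc lies in only one $A$-face. Since the picture belongs to $\mathcal D_{i-1}$, at most $\lambda(|U|-1)$ arcs join different blocks of any nonempty $U\subseteq T$. Therefore Lemma 1 applies, and
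$$F_i^A-F_{i-1}^A\le\lambda\bigl(|T|-1+\mu(S_{i-1}^A)-\mu(S_i^A)\bigr).$$

Starting again from $\Pi$, we obtain the same estimate for $B$. Subtract both estimates from the equality $|I_i|-|I_{i-1}|=\lambda(|T|-1)$. Since $|\mathcal P_i|-|\mathcal P_{i-1}|=-(|T|-1)$, the result is the required inequality. ∎

For a block $Q$ of $\mathcal P_i$, let $z_i(Q)$ be the number of slots with position in $Q$ which are not covered by $I_i$. The next estimate uses the following relative version of the stackings of Louder and Wilton [11].

**Theorem** ([3, Theorem F]). *Let $A'$ and $B'$ be countable left-orderable groups. Let $w'=g_1'\dots g_n'\in A'*B'$ be cyclically reduced of length $n\ge2$ and not a proper power. Then there are a right action of $A'*B'$ on $\mathbb R$ by increasing homeomorphisms and pairwise distinct points $h_j$, $j\in\mathbb Z/n$, such that $h_jg_j'=h_{j+1}$.*

**Lemma 4.** *If $\rho_i\le1$ and $Q\in\mathcal P_i$ contains at least two positions, then $R_i\ge d-\tfrac12z_i(Q)$.*

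**Proof.** Choose a base vertex in each component $c$ of $S_i^A$, and take $H_c$ at this vertex. For each vertex $v$, let $p_v$ be the label of a chosen path from the base vertex to $v$. Let $A'$ be the free product of all the groups $H_c$ and a free group with one generator $x_v$ for each vertex. This group is finitely generated. It is left-orderable by Lemma 2, because a free product of left-orderable groups is left-orderable.

If the edge labelled $g_j$ goes from $u$ to $v$ in the component $c$, put
$$g_j'=x_u^{-1}\,(p_ug_jp_v^{-1})\,x_v\in A',$$
where the middle factor is regarded as an element of $H_c$. A closed path with label $1$ in $A$ also has label $1$ in $A'$. The homomorphism $A'\to A$ which is the inclusion on each $H_c$ and sends $x_v$ to $p_v$ takes $g_j'$ to $g_j$.

Define $B'$ and the remaining letters in the same way. Since $g_j'$ maps to $g_j$, the word $w'=g_1'\dots g_n'$ is cyclically reduced and is not a proper power. Apply the theorem above, and call $h_j$ the *height* of each slot of position $j$.

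The rest is a count of sign changes, as in [3], [4] and [6]. The two slots of an arc of $I_i$ have different heights; call them *high* and *low* accordingly. Uncovered slots are neither high nor low. Call a corner *level* if its two slots are both high or both low.

Go around a trivial face whose arcs lie in $I_i$. Along each corner, the height changes by an increasing homeomorphism, and the composite of these homeomorphisms is the identity. Hence the height cannot rise along all arcs of the face, nor can it fall along all of them. So the face has a corner where a rise is followed by a fall and a corner where a fall is followed by a rise. Both are level. Thus there are at least $2(F_i^A+F_i^B)$ level corners.

Let $j^+$ and $j^-$ be the positions of greatest and least height in $Q$. Arcs of $I_i$ are internal, so each covered slot of position $j^+$ is high and each covered slot of position $j^-$ is low.

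Start at a covered slot of position $j^+$ and move forward along corners as long as the slots are high. We stop before position $j^-$, at a high slot whose outgoing corner is not level. In the same way, each covered slot of position $j^-$ gives a low slot whose outgoing corner is not level. All the slots obtained are different, and there are at least $2d-z_i(Q)$ of them.

Each level corner is the outgoing corner of one of the $2|I_i|$ covered slots. Therefore
$$2(F_i^A+F_i^B)\le2|I_i|-2d+z_i(Q),$$
as required. ∎

### Completion of the proof

Let $i$ be the largest index with $\rho_i\le1$; it exists because $\rho_0=0$. Put $\lambda=\lambda_{i+1}$. We have $\rho_j\ge2$ for all $j>i$. Summing the inequalities of Lemma 3 by parts and using (1), we obtain
$$R_N-R_i\ \ge\sum_{j=i+1}^N(\lambda_j-\lambda_{j+1})(\rho_j-\rho_i)\ \ge\ \lambda(2-\rho_i).\tag{2}$$
Similarly, since all $\rho_j$ are nonnegative,
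$$R_i\ \ge\sum_{j=1}^i(\lambda_j-\lambda_{j+1})\rho_j+\lambda\rho_i\ \ge\ \lambda\rho_i.\tag{3}$$

At most $\lambda(|\mathcal P_i|-1)$ arcs of $\Pi$ join different blocks of $\mathcal P_i$; this also holds for $i=N$. Hence some block $Q$ satisfies
$$z_i(Q)\le2\lambda.$$

If $|Q|=1$, then $z_i(Q)=d$, because there are no dipoles. Adding (2) and (3) gives $R_N\ge2\lambda\ge d$.

If $|Q|\ge2$, then $R_i\ge d-\lambda$ by Lemma 4, and $R_N-R_i\ge\lambda$ by (2). Again $R_N\ge d$. This proves the main theorem. ∎

## 3. Proof of Lemma 1

We begin with a single circuit.

**Lemma 5.** *We always have $\delta(S,T)\ge0$. If a $T$-circuit exists, then $\delta(S,T)\ge1$.*

**Proof.** Let $k=|T|$, and suppose that $T$ meets $j$ components of $S$. Only these components are considered below. In each component $c$, choose a base vertex $v_c\in T$ and take $H_c$ at this vertex. For every $v\in T\cap c$, let $p_v$ be the label of a path from $v_c$ to $v$, with $p_{v_c}=1$.

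A path in $c$ from $u\in T$ to $v\in T$ has label $p_u^{-1}hp_v$, where $h\in H_c$. Hence the group $H$ of $S/T$ at the merged vertex is generated by the groups $H_c$ and the elements $p_v$.

Let $P$ be the free product of the groups $H_c$ and $k-j$ infinite cyclic groups $\langle x_v\rangle$, one for each $v\in T$ which is not a base vertex. Put $x_{v_c}=1$. There is an epimorphism $\varphi\colon P\to H$ which is the inclusion on each $H_c$ and sends $x_v$ to $p_v$. By the definition of $\delta$,
$$\delta(S,T)=\sigma-\nu(H),\qquad\text{where }\ \sigma=k-j+\sum_c\nu(H_c).$$

We claim that $\delta\ge0$, and that $\delta=0$ only if $\varphi$ is injective. If $\sigma\ge3$, then $\delta\ge1$. If $\sigma\le2$, there are three cases.

- *$P$ is trivial or equals one of the groups $H_c$.* Then $\varphi$ is an isomorphism and $\delta=0$.
- *$P=\langle x_v\rangle$.* Since $G$ is torsion-free, either $H$ is trivial and $\delta=1$, or $\varphi$ is an isomorphism and $\delta=0$.
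- *$P=P_1*P_2$, where each factor is some $\langle x_v\rangle$ or a nontrivial $H_c\in\mathcal H$.* Then $\sigma=2$, so $\delta\ge0$. Both $\varphi(P_1)$ and $\varphi(P_2)$ belong to $\mathcal H$. If $\delta=0$, then $H\notin\mathcal H$. Hence both images are nontrivial, and $\varphi$ is injective on each factor. By condition 3 of Definition 1, $\varphi$ is an isomorphism.

It remains to show that a $T$-circuit $\pi_1,\dots,\pi_l$ gives a nontrivial element of $\ker\varphi$. Suppose that $\pi_s$ goes from $u_s$ to $v_s$ and has label $p_{u_s}^{-1}h_sp_{v_s}$. Then
$$y=\prod_{s=1}^l x_{u_s}^{-1}h_sx_{v_s}\in\ker\varphi.$$
Consider the free product of the groups $H_c$ and the free group on letters $\xi_v$, $v\in T$. Map $P$ to it by
$$h\mapsto\xi_{v_c}^{-1}h\,\xi_{v_c}\quad(h\in H_c),\qquad x_v\mapsto\xi_{v_c}^{-1}\xi_v\quad(v\in T\cap c).$$
The image of $y$ is $\prod_s\xi_{u_s}^{-1}h_s\xi_{v_s}$.

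There is no cancellation between consecutive terms, since $v_s\ne u_{s+1}$. Cancellation inside a term would mean that $u_s=v_s$ and $h_s=1$. For $l=1$, this is impossible because a jump joins different vertices. For $l>1$, it is impossible because $\pi_s$ would have label $1$. Thus $y\ne1$. ∎

We now prove Lemma 1 by induction on $k=|T|$. The extreme-point argument is of the kind used for spanning-tree polytopes (see [10]).

If $k=1$, there are no circuits and $\delta=0$. Let $k\ge2$ and fix the family of circuits. The weights satisfying the hypothesis form a polytope, which is bounded because each circuit has a jump. The total weight is a linear function, so it suffices to prove the estimate at a vertex of this polytope. Call a set $U$ *tight* if its constraint is an equality.

**Case 1: some $U$ with $2\le|U|<k$ is tight.** The circuits all of whose jumps lie in $U$ are $U$-circuits. By induction, their total weight is at most $\delta(S,U)$.

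Project each of the remaining circuits to $S/U$, and concatenate its paths across the jumps lying in $U$. The result is a $T'$-circuit, where $T'$ is the image of $T$. Indeed, at least one jump remains, and the remaining jumps join different vertices. Moreover, a proper consecutive product of the new labels is a proper consecutive product of the old ones.

Let us check the hypothesis for these circuits. For a subset of $T'$ not containing the merged vertex, it is inherited. Any other subset is the image of a set $W$ with $U\subseteq W\subseteq T$, and has $|W|-|U|+1$ elements. Its jumps come from the jumps which lie in $W$ but not in $U$. Since $U$ is tight, their total weight is at most
$$(|W|-1)-(|U|-1)=|W|-|U|.$$
So the hypothesis holds, and by induction these circuits have total weight at most $\delta(S/U,T')$. It remains to note that
$$\delta(S,U)+\delta(S/U,T')=\delta(S,T).$$

**Case 2: no such $U$ is tight.** The constraints for singletons are vacuous. So, apart from nonnegativity, only the constraint for $T$ can be active. As we are at a vertex of the polytope, at most one circuit has nonzero weight.

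If there is none, we use $\delta(S,T)\ge0$. If there is one, apply the hypothesis to the two vertices of one of its jumps. This shows that its weight is at most $1$, while $\delta(S,T)\ge1$ by Lemma 5. This proves Lemma 1. ∎

## 4. Proof of Theorem 1

Replacing $w$ by a root enlarges its normal closure. So, for the Freiheitssatz too, we may assume that $w$ is not a proper power.

Let $X_0$ consist of $X_A=K(A,1)$ and $X_B=K(B,1)$ joined by an edge with midpoint $*$. This space is aspherical. Let $X$ be obtained from it by attaching a 2-cell along $w$. We claim:

$(**)$ *every map $f\colon D^2\to X$ which sends the boundary into $X_A$ or into $X_B$ is homotopic, relative to the boundary, to a map into $X_0$.*

We use the usual passage from maps to pictures (see [5], [6]). By transversality, we may assume that finitely many disjoint small discs are mapped by the characteristic map of the 2-cell, and that the rest of $D^2$ is mapped into $X_0$ transversely to $*$. The preimage of $*$ then consists of circles and of arcs ending on the small discs. Choose such a map in the homotopy class with as few small discs as possible, and suppose that there is at least one.

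Take an innermost component of the union of the small discs and the arcs, so that its bounded complementary regions contain no small discs. It defines a picture whose degree $d$ is the number of its discs. The slots are the ends of its arcs, and the faces are the boundary curves of its regular neighbourhood.

Each bounded complementary region is a disc mapped into $X_0$. The label of the corresponding face is therefore trivial in $A*B$, and hence in its factor. Euler's formula gives $d-E+F\ge1$. By the main theorem, some sequence of bridge moves produces a dipole.

Each bridge move is realized by a homotopy of $f$ away from the small discs. Namely, join the two arcs by a chord running beside the subpath with label $1$. The chord is mapped to a null-homotopic loop on one side of $*$. Contract this loop and push it across $*$. This reconnects the arcs as required.

A dipole joins two small discs which are mirror images of each other at the ends of this arc. Such a pair can be removed by a homotopy. This contradicts minimality and proves $(**)$.

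Since $A$ and $B$ embed in $\pi_1X_0=A*B$, statement $(**)$ gives the Freiheitssatz. Since $\pi_2X_0=0$, it also gives $\pi_2X=0$.

By the Freiheitssatz, the universal cover of $X$ is obtained from disjoint contractible covers of $X_A$ and $X_B$ by attaching cells of dimensions $1$ and $2$. So its homology vanishes above dimension $2$. Its second homology is $\pi_2X=0$. Hence it is contractible, and $X$ is aspherical.

Finally, collapse each of these covers of $X_A$ and $X_B$ to a point. We obtain a contractible 2-complex on which $\Gamma$ acts freely away from the vertices, with torsion-free vertex stabilizers. A subgroup of prime order would act on it freely, which is impossible for a contractible complex of finite dimension. So $\Gamma$ is torsion-free. This proves Theorem 1. ∎

## 5. Concluding remarks

The problem of the introduction remains open for arbitrary torsion-free groups. Condition 3 of Definition 1 is used only in Lemma 5. It ensures that passing from members of $\mathcal H$ to a larger subgroup increases $\rho$ by a whole unit, and the last step of Section 2 uses all of this unit.

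**Question 1.** *Does the Freiheitssatz hold if all two-generator subgroups of the factors are left-orderable?*

In Case 2 of Section 3, it matters that a face is a single cycle. The argument therefore concerns surfaces and does not cover general immersed 2-complexes, as the results of [11] do.

**Question 2.** *Let $A$ and $B$ be relatively 2-free, and let $w$ be a relator as above which is not a proper power. Let $L\le A*B$ be a free subgroup of rank $r$ meeting all conjugates of the factors trivially. Do the conjugates of $w$ lying in $L$ form at most $r$ conjugacy classes of $L$?*
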